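# Fractional Coloring under a Local Hall Ratio Constraint: Local Demands with an Improved Leading Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider graphs in which every neighborhood has Hall ratio at most $r$, and seek a random independent set whose marginal at each vertex is governed by the degree of that vertex. Davies obtained marginals $(1-o(1))\log d(v)/(K(r)d(v))$, with $K(r)\sim\log r$, under the stronger assumption that neighborhoods are fractionally $r$-colorable. He suspected that this assumption is necessary and left the question open. We show that the Hall ratio suffices. Further, we replace $K(r)$ by the root $\kappa(r)\ge1$ of $2(\kappa-1)=\log(r\kappa)$, which is smaller for every $r>1$ and asymptotically half as large. The ratio may vary from vertex to vertex, and may be as large as $d(v)^{o(1)}$. To our knowledge, the constant is new even for the independence number of regular graphs with bipartite neighborhoods. It is optimal up to a factor that tends to two as $r$ grows.

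## I. Introduction

Independent sets in graphs with sparse neighborhoods are a central subject of Ramsey theory. Shearer [1] proved that a triangle-free graph with $n$ vertices and average degree $d$ has an independent set of size $(1-o(1))n\log d/d$. Alon [2] allowed $r$-colorable neighborhoods, at the cost of a factor of order $\log(r+1)$. Davies, Kang, Pirot and Sereni [3] sharpened this factor to the root $K(r)\ge1$ of

$$K-1=\log(rK).$$

Their local occupancy method needs only that neighborhoods have Hall ratio at most $r$. It also bounds the fractional chromatic number in terms of the maximum degree.

Kelly and Postle [4] proposed a finer problem, in which each vertex demands a probability that depends on its own degree. Martinsson and Steiner [5] proved the local demands version of Shearer's theorem. For $r$-colorable neighborhoods, Dhawan [6] met demands $c\log d(v)/d(v)$ with $c$ close to $1/(8\log 2r)$. Davies [7] raised the constant to $1/K(r)$, assuming only fractional $r$-colorability.

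This leaves a gap between the hypotheses of [3] and [7], since graphs of bounded Hall ratio can have arbitrarily large fractional chromatic number [8]. The inductive proofs for local demands keep changing the vertex weights, whereas the Hall ratio speaks only about cardinalities. Davies [7, Section 1.1] suspected that local demands require the stronger hypothesis, and posed this as an open question. Either hypothesis excludes a fixed clique, so recent work on clique-free graphs [9], [10] bears on the order of magnitude. Our concern is the leading constant. We show the following.

- A bound on the Hall ratio is enough for local demands.
- The constant $1/K(r)$ can be raised to $1/\kappa(r)$, under either hypothesis. For $r=2$ it rises from $0.373$ to $0.635$, and for large $r$ it asymptotically doubles.

We assign to the graph a global optimization problem, whose objective is an entropy-like reward minus the total weight of the edges. A global maximizer also solves a local problem of the same form on each neighborhood. We test the local problem on a nearly independent set, and conclude that the neighborhood carries little edge weight. Averaging these local conclusions gives a vertex that can be selected at a small loss in the global objective.

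Several ingredients come from earlier work. Averaging over the selected vertex is due to Shearer [1], and its use with vertex weights for local demands to [5]. The quadratic part of the objective is that of the weighted Motzkin–Straus program [11]. Moving the weight of a neighborhood onto an independent subset goes back to Johansson [12]; see also [6], [7]. As we understand it, controlling triangles at the maximizer of an entropy functional also underlies [9], and we claim no priority for that general scheme. Splitting vertices into degree ranges is a form of the stratification in [4]. Our contributions are the particular reward function, the local estimate that produces $\kappa(r)$, and the derivation of this estimate from the Hall ratio alone.

Section II fixes the notation, and Section III defines the global and local problems. Section IV reviews the container method and states a weighted consequence of the Hall ratio. Section V proves the main theorem. Section VI treats fractionally colorable neighborhoods, Section VII examines the accuracy of the constant, and Section VIII concludes. Two proofs are placed in the Appendix.

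## II. Model and Preliminaries

Graphs are finite and simple, and logarithms are natural. For a vertex $v$ of $G=(V,E)$, we write $N(v)$ for its neighborhood, $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. For a vector $y$ and a set $S$, let $y(S)=\sum_{v\in S}y_v$. Given positive weights $w$, the *weighted degree* is $d_w(v)=w(N(v))/w_v$.

*Hall ratio:* The Hall ratio of a graph $H$ is the least $r\ge1$ such that every $S\subseteq V(H)$ contains an independent set of size at least $|S|/r$. We denote the Hall ratio of $G[N(v)]$ by $\rho_v$.

*Feasible demands:* A vector $p\in[0,1]^V$ is *feasible* if some random independent set $I$ satisfies $\mathbb P(v\in I)\ge p_v$ for all $v$. By deleting vertices at random, we can make these inequalities equalities. By linear programming duality (see [4]), $p$ is feasible if and only if, for every $c\in(0,\infty)^V$, some independent set $I$ satisfies

$$c(I)\ge\sum_v c_vp_v. \tag{1}$$

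A graph is *fractionally $r$-colorable* if the constant vector $1/r$ is feasible. The least such $r$ is the fractional chromatic number $\chi_f$, and it is at least the Hall ratio.

*The constant:* For $r\ge1$, let $\kappa(r)$ be the unique $\kappa\ge1$ with

$$2(\kappa-1)=\log(r\kappa). \tag{2}$$

The function $2(\kappa-1)-\log\kappa$ increases from $0$ to $\infty$ on $[1,\infty)$. Hence $\kappa(r)$ is well defined and increasing, with $\kappa(1)=1$ and $\kappa(r)\sim\frac12\log r$. Since $\log\kappa\le\kappa-1$, we have $\kappa(r)\le1+\log r\le r$. Evaluating the same function at $(K(r)+1)/2$ gives

$$\kappa(r)-1\le\tfrac12\big(K(r)-1\big). \tag{3}$$

We abbreviate $\kappa(\rho_v)$ to $\kappa_v$.

## III. The Global and Local Problems

Fix parameters $s\ge s_0$ and $L\in(s,\infty]$. Here $s_0$ is an absolute constant, large enough for the numerical inequalities below. Define

$$\ell(x)=\min\{\log(1/x),L\},\qquad \phi(x)=\int_0^x\Big(\sqrt{2\ell(t)}-\sqrt{2s}\Big)\,dt .$$

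The function $\phi$ is continuous and concave on $[0,1]$, and continuously differentiable on $(0,1]$.

*The global problem:* Given positive numbers $(a_v)_{v\in V}$, let

$$F(y)=\sum_{v\in V}a_v^2\,\phi(y_v/a_v)-\sum_{uv\in E}y_uy_v,\qquad 0\le y_v\le a_v .$$

For $U\subseteq V$, let $\Phi(U)$ be the maximum of $F$ over vectors that vanish outside $U$. The maximum exists by compactness. Also $\Phi(U)\ge0$ and $\Phi(\emptyset)=0$.

For any positive weights $w$, we have $2y_uy_v\le y_v^2w_u/w_v+y_u^2w_v/w_u$. Summing over the edges decouples the vertices, and gives

$$\Phi(V)\ge\sum_v a_v^2\max_{0\le x\le1}\Big(\phi(x)-\tfrac12d_w(v)x^2\Big). \tag{4}$$

We turn the value $\Phi(V)$ into an independent set by the following procedure.

---

**Algorithm 1:** Selection guided by the global problem

*Input:* weights $c\in(0,\infty)^V$. *Output:* an independent set $I$.

1. Set $a_v=\sqrt{c_v/\kappa_v}$, $U=V$ and $I=\emptyset$.
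2. If $\Phi(U)=0$, return $I$.
3. Choose $u\in U$ with $\Phi(U)-\Phi(U\setminus N[u])\le c_u$.
4. Add $u$ to $I$, replace $U$ by $U\setminus N[u]$, and go to Step 2.

---

If Step 3 is always possible, then the losses telescope and $c(I)\ge\Phi(V)$. We use the procedure only to prove existence, and make no claim about its running time.

*Structure of a maximizer:* Fix $U$ and a vector $y$ attaining $\Phi(U)$. Call $v$ *active* if $y_v>0$. Write

$$M_v=y(N(v)),\qquad m(S)=\sum_{vz\in E(G[S])}y_vy_z .$$

For active $v$, put

$$x_v=\frac{y_v}{a_v},\qquad \ell_v=\ell(x_v),\qquad \sigma_v=\sqrt{s/\ell_v},\qquad b_v=\Big(1+\frac{\sigma_v^2}{2}\Big)\frac{a_vy_v}{\sqrt{2\ell_v}} .$$

For the other vertices put $b_v=0$.

**Lemma 1.** *Every active vertex satisfies $x_v\le e^{-s}$, $\ell_v\ge s$, and*

$$M_v=a_v\phi'(x_v)\le a_v\sqrt{2\ell_v},\qquad b_v\le a_vy_v,\qquad b_vM_v\le\Big(1-\frac{\sigma_v}{2}\Big)a_v^2y_v .$$

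*Proof.* We have $\partial F/\partial y_v=a_v\phi'(x_v)-M_v$, which is negative if $x_v>e^{-s}$. Hence $0<x_v\le e^{-s}$, and the derivative vanishes. It follows that $\ell_v\ge s$ and $\sigma_v\le1$, so $b_v\le a_vy_v$. Finally, $M_v=a_v(1-\sigma_v)\sqrt{2\ell_v}$, and $(1+\sigma_v^2/2)(1-\sigma_v)\le1-\sigma_v/2$. ∎

*The local problem:* Let $h(\xi)=\xi\log\xi-\xi+1$, with $h(0)=1$. For a set $S$ of active vertices and $\xi\in[0,e^{s/2}]^S$, define

$$F_S(\xi)=-\sum_{v\in S}b_vh(\xi_v)-\sum_{vz\in E(G[S])}(\xi_v-1)(\xi_z-1)y_vy_z .$$

Let $y^\xi$ be obtained from $y$ by multiplying $y_v$ by $\xi_v$ for each $v\in S$. By Lemma 1, $y^\xi$ is admissible for the global problem on $U$.

**Lemma 2.** *For all such $S$ and $\xi$, we have $F(y^\xi)\ge F(y)+F_S(\xi)$. In particular, $F_S(\xi)\le0$.*

*Proof.* See Appendix A. ∎

Thus the all-ones vector, at which $F_S$ vanishes, maximizes every local objective.

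## IV. Review of the Container Method

We would like to test the local problem on an independent set that holds a $1/r$ share of a given weight. The Hall ratio does not provide such a set. When the individual weights are small, however, it provides a nearly independent one. The argument uses the algorithm of Kleitman and Winston [13]. It is a weighted form of the principle that large independent sets can be tested by sampling [14], which was studied through containers in [15].

Let $H$ be a graph with vertex set $X$ and positive weights $y$, and let $\theta>0$. Call $J\subseteq X$ *$\theta$-sparse* if $y(N_H(v)\cap J)\le\theta$ for all $v\in J$.

*Fingerprints and containers:* Fix an ordering of $X$. Given an independent set $I$, start with $T=\emptyset$ and $A=X$. While $A$ is not $\theta$-sparse, take the first $v\in A$ with $y(N_H(v)\cap A)>\theta$, and proceed as follows.

- If $v\in I$, add $v$ to $T$ and delete $N_H[v]$ from $A$.
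- If $v\notin I$, delete $v$ from $A$.

An examined vertex lies in $I$ exactly when it lies in the final set $T$. So the *fingerprint* $T$ determines the whole run, including the final *container* $A(T)$. The container is $\theta$-sparse and disjoint from $T$. Each addition to $T$ removes weight more than $\theta$, and hence

$$T\subseteq I\subseteq T\cup A(T),\qquad |T|\le y(X)/\theta. \tag{5}$$

**Lemma 3.** *Let $H$ have Hall ratio at most $r$, and let $0<\gamma\le1$ and $\Gamma>0$. Suppose that $y_v\le\gamma\theta$ for all $v\in X$, and that $g\in\mathbb R^X$ satisfies $g_v\le\Gamma y_v$. Then some $\theta$-sparse set $J$ satisfies*

$$g(J)\ge\frac{g(X)}{r}-4\gamma^{1/4}\,\Gamma\,y(X).$$

*Proof.* See Appendix B. ∎

## V. From the Local Problems to Local Demands

We first establish two properties of the global problem.

- At a maximizer, the edge weight of a neighborhood is controlled by its Hall ratio (Lemma 4).
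- Consequently, Step 3 of Algorithm 1 is always possible (Lemma 5).

In Lemmas 4 to 6 we assume

$$s<L\le s^2,\qquad \rho_v\le e^{s/200}\quad\text{for all }v. \tag{6}$$

Every active vertex then has $\sigma_v\ge s^{-1/2}$ and $M_v\le\sqrt{2L}\,a_v$.

### A. Neighborhoods at a maximizer

For an active vertex $u$, let $S_u$ be the set of active neighbors $v$ with $a_v\le L^2a_u$.

**Lemma 4.** *Under (6), every active vertex $u$ satisfies*

$$m(S_u)\le(\kappa_u-1)\,b(S_u)+\frac{\sigma_u}{6}a_u^2 .$$

*Proof.* Write $S=S_u$, $r=\rho_u$, $\kappa=\kappa_u$ and $\lambda=r\kappa$. Then $1\le\lambda\le r^2\le e^{s/100}$. For $v\in S$, define

$$g_v=\lambda\big[\,y_v\,y(N(v)\cap S)-(\log\lambda-1)\,b_v\big].$$

For any $J\subseteq S$, apply Lemma 2 with $\xi=\lambda$ on $J$ and $\xi=0$ on $S\setminus J$. The two sums in $F_S$ are

$$\sum_{v\in S}b_vh(\xi_v)=b(S)+\lambda(\log\lambda-1)\,b(J),$$

$$\sum_{vz\in E(G[S])}(\xi_v-1)(\xi_z-1)y_vy_z=m(S)-\lambda\sum_{v\in J}y_v\,y(N(v)\cap S)+\lambda^2m(J).$$

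So $F_S(\xi)\le0$ reads

$$g(J)\le b(S)+m(S)+\lambda^2m(J). \tag{7}$$

By (2), $\log\lambda=2\kappa-2$, and therefore

$$g(S)/r=\kappa\big[\,2m(S)-(2\kappa-3)\,b(S)\big].$$

We combine this with (7), using $1+\kappa(2\kappa-3)=(2\kappa-1)(\kappa-1)$. For every $J\subseteq S$, we obtain

$$(2\kappa-1)\big[m(S)-(\kappa-1)b(S)\big]\le\frac{g(S)}{r}-g(J)+\lambda^2m(J). \tag{8}$$

We now choose $J$ by applying Lemma 3 to $G[S]$ with

$$\theta=a_ue^{-s/5},\qquad \gamma=L^2e^{-4s/5}\le1,\qquad \Gamma=\lambda L^3a_u .$$

Its hypotheses hold by Lemma 1, since every $v\in S$ has

$$y_v\le a_ve^{-s}\le\gamma\theta,\qquad g_v\le\lambda y_v(M_v+a_v)\le\Gamma y_v .$$

Moreover, $y(S)\le M_u\le La_u$, and a $\theta$-sparse set has $m(J)\le\theta y(S)/2$. The right side of (8) is therefore at most

$$\Big(4\gamma^{1/4}\Gamma+\tfrac12\lambda^2\theta\Big)La_u\le5L^5\lambda^2e^{-s/5}a_u^2\le5s^{10}e^{-s/6}a_u^2\le\frac{\sigma_u}{6}a_u^2 .$$

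Since $2\kappa-1\ge1$, the lemma follows. ∎

**Lemma 5.** *Under (6), if $\Phi(U)>0$, then some $u\in U$ satisfies*

$$\Phi(U)-\Phi(U\setminus N[u])\le\kappa_ua_u^2 .$$

*Proof.* Since $\Phi(U)>0$, there are active vertices. For active $u$, let $\delta_u=\Phi(U)-\Phi(U\setminus N[u])$. Lemma 2, with $\xi=0$ on the active vertices of $N[u]$, gives

$$\delta_u\le b_u+y_uM_u+b(N(u))+m(N(u)).$$

Since $x_u\le e^{-\ell_u}$ and $\ell_u\ge s\ge s_0$, Lemma 1 gives

$$b_u+y_uM_u\le e^{-\ell_u}\big(1+\sqrt{2\ell_u}\big)a_u^2\le\frac{\sigma_u}{6}a_u^2. \tag{9}$$

The edges inside $N(u)$ that have an end outside $S_u$ weigh at most $M_u\,y(N(u)\setminus S_u)$ in total. By Lemma 4,

$$\delta_u\le\kappa_u\,b(N(u))+\frac{\sigma_u}{3}a_u^2+M_u\,y(N(u)\setminus S_u). \tag{10}$$

We multiply (10) by $y_u/\kappa_u$ and sum. All sums below run over active vertices. For the first term, Lemma 1 gives

$$\sum_uy_u\,b(N(u))=\sum_vb_vM_v\le\sum_v\Big(1-\frac{\sigma_v}{2}\Big)a_v^2y_v .$$

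For the last term, an active $v\in N(u)\setminus S_u$ has $a_u<a_v/L^2$, so $M_u\le\sqrt{2L}\,a_v/L^2$. Hence

$$\sum_uy_uM_u\,y(N(u)\setminus S_u)\le\sum_vy_vM_v\frac{\sqrt{2L}\,a_v}{L^2}\le\frac2L\sum_va_v^2y_v\le\sum_v\frac{\sigma_v}{6}a_v^2y_v .$$

As $\kappa_u\ge1$, these estimates yield

$$\sum_u y_u\,\frac{\delta_u}{\kappa_u}\le\sum_uy_u\,a_u^2 .$$

So $\delta_u\le\kappa_ua_u^2$ for at least one active vertex. ∎

### B. Demands in one range of degrees

**Lemma 6.** *Assume (6). Let $w$ be positive weights, and let $D_v\ge\max\{d_w(v),Le^L\}$ for all $v$. Then the demands*

$$p_v=\frac{(\sqrt L-\sqrt s)^2}{\kappa_vD_v}$$

*are feasible.*

*Proof.* Let $c\in(0,\infty)^V$. By Lemma 5, Algorithm 1 returns an independent set with $c(I)\ge\Phi(V)$.

Put $t=\sqrt{2L}-\sqrt{2s}$. Then $t\le L$, and $\phi(x)=tx$ for $x\le e^{-L}$. Taking $x=t/D_v\le e^{-L}$ in (4), we get

$$\Phi(V)\ge\sum_v\frac{c_v}{\kappa_v}\cdot\frac{t^2}{2D_v}=\sum_vc_vp_v .$$

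This is (1). ∎

### C. Demands at all degrees

We now state the main result. The standard local demands correspond to $D_v=d(v)$, and allowing larger values is convenient in applications.

**Theorem 1.** *Let $R:[1,\infty)\to[1,\infty)$ satisfy $\log R(D)=o(\log D)$. There is a function $\epsilon:[1,\infty)\to[0,1]$, tending to $0$ at infinity, with the following property. Let $G$ be a graph, and let numbers $D_v\ge\max\{d(v),1\}$ satisfy $\rho_v\le R(D_v)$ for all $v$. Then $G$ has a random independent set $I$ with*

$$\mathbb P(v\in I)\ge\big(1-\epsilon(D_v)\big)\frac{\log D_v}{\kappa(\rho_v)\,D_v}\qquad\text{for all }v\in V .$$

*Proof.* We set $\epsilon=1$ below a large threshold that depends only on $R$, and discard the vertices whose $D_v$ lies below it. The rest of the proof has three steps.

1. We split the vertices into well separated random classes.
2. We apply Lemma 6 to each class.
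3. We remove the conflicts between classes.

*Step 1:* Put $z_v=\sqrt{\log D_v}$, and choose $\omega$ uniformly from $[0,1)$. Let $t_v$ be the largest element of $\omega+\mathbb Z$ that does not exceed $z_v$. Keep $v$ if $z_v-t_v\ge z_v^{-1/2}$, which happens with probability $1-z_v^{-1/2}$. Let $V_t$ be the set of kept vertices with $t_v=t$. Every $v\in V_t$ satisfies

$$z_v-1<t\le z_v,\qquad \log D_v\ge t^2+\sqrt t. \tag{11}$$

*Step 2:* For a nonempty class $V_t$, put $L=t^2$ and

$$s=\max\Big\{\sqrt L,\ 200\sup_{e^L\le D\le e^{2L}}\log R(D)\Big\}.$$

Then $s=o(L)$, so $s_0\le s<L\le s^2$ once the threshold is large. By (11), we then also have $Le^L\le D_v\le e^{2L}$ on $V_t$. Degrees and Hall ratios do not increase in induced subgraphs. Hence Lemma 6 applies to $G[V_t]$ with constant weights $w$.

By (11), $(\sqrt L-\sqrt s)^2\ge(1-\epsilon_1(D_v))\log D_v$, where $\epsilon_1\ge0$ depends only on $R$ and tends to $0$. So there is a random independent set $I_t\subseteq V_t$ with marginals exactly

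$$p'_v=\big(1-\epsilon_1(D_v)\big)\frac{\log D_v}{\kappa_vD_v}.$$

These marginals do not involve $\omega$, so the law of $I_t$ can be taken to depend only on the set $V_t$. Given $\omega$, we sample the sets $I_t$ independently.

*Step 3:* Delete from each $I_t$ the vertices that have a neighbor in some $I_{t'}$ with $t'>t$. The remaining vertices form an independent set $I$.

Condition on $\omega$. If $v\in V_t$ and $u\in V_{t'}$ with $t'>t$, then $t'>z_v$. By (11), $\log D_u\ge\log D_v+\sqrt{z_v}$. Since $\log x/x$ decreases for $x\ge e$,

$$p'_u\le\frac{\log D_u}{D_u}\le\frac{2z_v^2e^{-\sqrt{z_v}}}{D_v}.$$

The vertex $v$ has at most $D_v$ neighbors. Given that $v\in I_t$, it is therefore deleted with probability at most $2z_v^2e^{-\sqrt{z_v}}$. Averaging over $\omega$ gives

$$\mathbb P(v\in I)\ge\big(1-z_v^{-1/2}\big)\big(1-2z_v^2e^{-\sqrt{z_v}}\big)\,p'_v .$$

This proves the theorem. ∎

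Take $R$ to be a constant $r$. By (3), the demands $(1-o(1))\log d(v)/(K(r)d(v))$ are feasible under the Hall ratio assumption alone. This answers the question in [7] for demands given by the degrees.

**Corollary 2.** *Fix $r\ge1$, and suppose that every neighborhood of $G$ has Hall ratio at most $r$. If $G$ has maximum degree $\Delta\to\infty$, then*

$$\chi_f(G)\le(\kappa(r)+o(1))\frac{\Delta}{\log\Delta}.$$

*If $G$ has $n$ vertices and average degree $d\to\infty$, then its independence number satisfies*

$$\alpha(G)\ge(1-o(1))\frac{n\log d}{\kappa(r)\,d}.$$

*Proof.* For the first bound, take $D_v=\Delta$. For the second, take $D_v=d(v)+\sqrt d$, sum the marginals, and use the convexity of $\log x/x$ for $x\ge e^{3/2}$. ∎

## VI. Special Case: Fractionally Colorable Neighborhoods

When neighborhoods are fractionally colorable, we do not need Lemma 3. The result then holds for arbitrary weighted degrees.

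**Theorem 3.** *Fix $r\ge1$. Let every neighborhood of $G$ be fractionally $r$-colorable, and let $w$ be positive weights. Then $G$ has a random independent set $I$ with*

$$\mathbb P(v\in I)\ge(1-o(1))\frac{\log d_w(v)}{\kappa(r)\,d_w(v)}\qquad\text{as }d_w(v)\to\infty,$$

*where the error term depends only on $r$ and $d_w(v)$.*

*Proof.* Take $L=\infty$ and $s=\max\{s_0,4\log r\}$, and use $\kappa(r)$ in place of every $\kappa_v$. For active $u$, let $S_u$ now consist of all its active neighbors.

Since $\lambda=r\kappa(r)\le e^{s/2}$, the derivation of (8) remains valid. The graph $G[S_u]$ has a random independent set with all marginals equal to $1/r$. So some independent $J\subseteq S_u$ has $g(J)\ge g(S_u)/r$. As $m(J)=0$, inequality (8) gives

$$m(N(u))\le(\kappa(r)-1)\,b(N(u)).$$

The estimate (9) did not use (6). Thus (10) holds with its last term equal to zero, and the conclusion of Lemma 5 follows as before. Algorithm 1, together with (1) and (4), shows that the demands

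$$p_v=\frac1{\kappa(r)}\max_{0\le x\le1}\Big(\phi(x)-\tfrac12d_w(v)x^2\Big)$$

are feasible.

For large $D=d_w(v)$, take $x=t/D$ with $t=\sqrt{2\log D}$. Concavity gives $\phi(x)\ge x\phi'(x)$, so the maximum is at least

$$\frac tD\Big(\sqrt{2\log(D/t)}-\sqrt{2s}-\frac t2\Big)=(1-o(1))\frac{\log D}{D}.\qquad∎$$

*Comparison with [7]:* The asymptotic theorem of Davies is Theorem 3 with $K(r)$ in place of $\kappa(r)$. By (3), the new constant is strictly better for every $r>1$. At $r=1$, both reduce to the asymptotic form of [5]. The results in [5], [7] also give explicit bounds at small degrees, which we do not improve.

## VII. Accuracy of the Constant

The next bound limits any further improvement. It is a first moment calculation for the conflict graph of random conjunctions, a type of graph familiar from [16]. We include it for comparison and do not claim the construction as new.

**Proposition 4.** *Fix an integer $r\ge1$. For arbitrarily large $\Delta$, there are graphs $G$ of maximum degree at most $\Delta$, with $r$-colorable neighborhoods, such that*

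$$\frac{\alpha(G)}{|V(G)|}\le\Big(\frac{4r}{(r+1)\log(r+1)}+o(1)\Big)\frac{\log\Delta}{\Delta}.$$

*Proof.* Put $q=r+1$. Let $t$ be a large integer and $k=\lceil2\log(2t)/\log q\rceil$. Let $B$ be sufficiently large in terms of $t$, and take $n=tB$ vertices. For each index $i\le k$, each vertex independently receives a uniform *block* in $\{1,\dots,B\}$ and a uniform *label* in $\mathbb Z_q$. Two vertices are adjacent if, at some index, they have the same block and different labels.

*Independent sets:* All vertices of an independent set agree with a single assignment of labels to the $kB$ pairs of an index and a block. A vertex agrees with a given assignment with probability $q^{-k}$. Hence

$$\mathbb P(\alpha\ge2B)\le q^{kB}\binom{n}{2B}q^{-2kB}\le\big((et/2)^2q^{-k}\big)^B\le(e^2/16)^B .$$

*Deletions:* Each degree is binomial with mean at most $\mu=ktr/q$. By Chebyshev's inequality, it exceeds $\Delta=\mu+\mu^{2/3}$ with probability at most $\mu^{-1/3}$.

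Call a triple of vertices *bad* if its three pairs share blocks at three indices that are not all equal. This has probability at most $k^3B^{-3}$, so the expected number of bad triples is at most $(kt)^3$.

Delete the vertices of degree above $\Delta$, and one vertex from each bad triple. By Markov's inequality, there is an outcome in which $\alpha<2B$ and at most $2n\mu^{-1/3}+2(kt)^3$ vertices are deleted.

*Neighborhoods:* In the remaining graph, all edges of a triangle arise at one common index and at no other. Color each neighbor $u$ of $v$ by the difference of their labels, at an index where the edge $uv$ arises. This properly colors $N(v)$ with the $r$ nonzero elements of $\mathbb Z_q$.

As $t\to\infty$, the independence ratio is at most $(2+o(1))/t$. The claim follows from $\Delta\sim ktr/q$ and $k\sim2\log\Delta/\log q$. ∎

The table lists the resulting coefficients of $\log d/d$, rounded to two decimals.

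| $r$ | Earlier bound $1/K(r)$ | New bound $1/\kappa(r)$ | Proposition 4 |
|---|---|---|---|
| 2 | 0.37 | 0.64 | 2.43 |
| 3 | 0.30 | 0.54 | 2.16 |
| 10 | 0.20 | 0.38 | 1.52 |
| $r\to\infty$ | $\sim1/\log r$ | $\sim2/\log r$ | $\sim4/\log r$ |

*Remark:* For small $r$, random regular graphs of large girth give the better upper bound $2$. For large $r$, the remaining gap is a factor of two, as it is for triangle-free graphs.

## VIII. Conclusions

We showed that a bound on the Hall ratios of the neighborhoods suffices to meet the local demands $(1-o(1))\log d(v)/(\kappa(\rho_v)d(v))$. The constant $\kappa(r)$ improves on the one previously obtained from both local occupancy and weighted induction. Two questions remain. We have not closed the factor of two in Section VII. Also, under the Hall ratio assumption, our bound for *weighted* degrees (Lemma 6) attains the constant $1/\kappa$ only in one range of degrees at a time. We do not know whether Theorem 3 extends to that setting in full.

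## IX. Appendix

### A. Proof of Lemma 2

Fix $v\in S$, and write $x=x_v$ and $\tau=\sigma_v^2/2=s/(2\ell_v)\le\frac12$. For $0<\zeta\le e^{s/2}$, we have

$$|\ell(\zeta x)-\ell_v|\le|\log\zeta|,\qquad \ell(\zeta x)\ge\ell_v-s/2=(1-\tau)\ell_v .$$

Since $2/(1+\sqrt{1-\tau})\le1+\tau$, it follows that

$$|\phi'(\zeta x)-\phi'(x)|=\frac{2\,|\ell(\zeta x)-\ell_v|}{\sqrt{2\ell(\zeta x)}+\sqrt{2\ell_v}}\le\frac{(1+\tau)\,|\log\zeta|}{\sqrt{2\ell_v}} .$$

The integral of $|\log\zeta|$ over the interval between $1$ and $\xi_v$ equals $h(\xi_v)$. Therefore

$$\phi(\xi_vx)-\phi(x)\ge(\xi_v-1)\,x\,\phi'(x)-\frac{(1+\tau)\,x}{\sqrt{2\ell_v}}\,h(\xi_v).$$

Multiplying by $a_v^2$ and using $M_v=a_v\phi'(x)$, we obtain

$$a_v^2\big[\phi(\xi_vx)-\phi(x)\big]\ge(\xi_v-1)\,y_vM_v-b_vh(\xi_v). \tag{12}$$

On the other hand, passing from $y$ to $y^\xi$ increases the edge sum in $F$ by exactly

$$\sum_{v\in S}(\xi_v-1)\,y_vM_v+\sum_{vz\in E(G[S])}(\xi_v-1)(\xi_z-1)\,y_vy_z .$$

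We sum (12) over $S$ and subtract this quantity. The linear terms cancel, leaving $F(y^\xi)-F(y)\ge F_S(\xi)$. Since $y$ is a maximizer, $F_S(\xi)\le0$. ∎

### B. Proof of Lemma 3

Deleting the vertices with $g_v\le0$ preserves the hypotheses and does not decrease the claimed lower bound. If no vertex remains, take $J=\emptyset$. So we may assume that $g$ is positive. Put

$$q_v=\frac{g_v}{\Gamma\gamma\theta}\in(0,1],\qquad Q=q(X),\qquad Y=\frac{y(X)}{\gamma\theta}\ge Q,\qquad \beta=\gamma^{1/4}.$$

Let $Q^*$ be the maximum of $q(J)$ over $\theta$-sparse sets $J$.

Form a random set $W$ by including each vertex $v$ independently with probability $q_v$. Choose, by a fixed rule, an independent set $I\subseteq W$ with $|I|\ge|W|/r$. Let $T$ be its fingerprint, and let $Z=|W\cap A(T)|$. By (5), $|T|\le\gamma Y$ and $|I|\le|T|+Z$. Hence

$$Q/r-\gamma Y\le\mathbb EZ\le Y. \tag{13}$$

We bound $\mathbb EZ$ from above by summing over all possible fingerprints $T'$. Each $T'$ is disjoint from $A(T')$, and $q(A(T'))\le Q^*$. Thus

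$$\begin{aligned}
\mathbb E\big[\gamma^{|T|}(1+\beta)^Z\big]&\le\sum_{T'}\gamma^{|T'|}\,\mathbb P(T'\subseteq W)\ \mathbb E\,(1+\beta)^{|W\cap A(T')|}\\
&\le e^{\beta Q^*}\prod_{v\in X}(1+\gamma q_v)\le e^{\beta Q^*+\gamma Y}.
\end{aligned}$$

By Jensen's inequality and $|T|\le\gamma Y$,

$$\log(1+\beta)\,\mathbb EZ\le\beta Q^*+\gamma Y\big(1+\log(1/\gamma)\big).$$

Now $\log(1+\beta)\ge\beta-\beta^2/2$ and $1+\log(1/\gamma)\le2\gamma^{-1/2}$. Dividing by $\beta$ and using (13), we get

$$Q^*\ge\frac Qr-\Big(\gamma+\frac\beta2+\frac{2\gamma^{1/2}}{\beta}\Big)Y\ge\frac Qr-4\gamma^{1/4}Y .$$

Multiplying by $\Gamma\gamma\theta$ proves the lemma. ∎
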